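\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Av}{Av}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{There are infinitely many primary Carmichael numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

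\begin{abstract}
Let $s_p(m)$ be the sum of the base $p$ digits of $m$. The denominator of the Bernoulli polynomial $B_m(X)-B_m$ is the product of the primes with $s_p(m)\ge p$, and it is a multiple of $m$ whenever $m$ is a Carmichael number. A Carmichael number is called primary if $s_p(m)=p$ for every prime $p\mid m$. We prove unconditionally that there are infinitely many primary Carmichael numbers, as conjectured by Kellner and Sondow. There are at least $x^{c/(\log\log x)^2}$ of them up to $x$, and for every sufficiently large $k$ one of them has exactly $k$ prime factors. The same holds with the condition $s_p(m)=1+\ell(p-1)$, for any fixed $\ell\ge1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Write $s_p(n)$ for the sum of the digits of $n$ in the prime base $p$. By work of Kellner and Sondow~\cite{Kel,KeSo}, the polynomial $B_n(X)-B_n$ has denominator
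$$
\fP_n=\prod_{p:\ s_p(n)\ge p}p .
$$
The arithmetic of $\fP_n$ therefore depends on the digits of one integer in many bases at once. Bordell\`es, Luca, Moree and Shparlinski~\cite{BLMS} studied this for very small bases, using linear forms in logarithms, and for bases exceeding $\sqrt n$, using exponential sums.

The bases that divide $n$ lead to pseudoprimes. By Korselt's criterion, a composite integer $m$ is a Carmichael number exactly when it is squarefree and $p-1\mid m-1$ for all $p\mid m$. Since $s_p(m)\equiv m\pmod{p-1}$, such a number satisfies
$$
s_p(m)\in\{p,\ 2p-1,\ 3p-2,\ \ldots\}\qquad\text{for all } p\mid m,
$$
and hence $m\mid\fP_m$. This was found by Kellner and Sondow~\cite{KeSoC}, who call $m$ \emph{primary} if $s_p(m)=p$ for all $p\mid m$. In other words, each prime factor of $m$ lies exactly on the threshold for dividing $\fP_m$. The smallest example is $1729$.

\begin{conj}[Kellner and Sondow]\label{conj:KS}
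There are infinitely many primary Carmichael numbers. There are also infinitely many Carmichael numbers that are not primary.
\end{conj}

This is Conjecture~1 in an early arXiv version of~\cite{KeSoC}. The first assertion is the main one, and it is left as an open question in the final version and in~\cite{KelP}. Kellner~\cite{KelP} and Wagstaff~\cite{Wag} deduced it from the prime tuples conjecture, and Ballot~\cite{Bal} has obtained analogues for Lucas pseudoprimes under the same hypothesis. These arguments concern numbers with three prime factors. According to~\cite{KelP}, there are $32039$ primary Carmichael numbers below $10^{18}$. Three of them have five prime factors, and none has more.

The infinitude of all Carmichael numbers is the theorem of Alford, Granville and Pomerance~\cite{AGP}. Granville and Pomerance~\cite{GP} conjectured that, for fixed $k\ge3$, there are $x^{1/k+o(1)}$ Carmichael numbers up to $x$ with $k$ prime factors. Larsen and Wright~\cite{LW}, building on~\cite{Lar}, showed that every large $k$ occurs at least once. None of these results gives control over the digit sums. Here we prove Conjecture~\ref{conj:KS} in a quantitative form.

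\subsection{Notation}
We write $\#S$ or $|S|$ for the size of a set, $[n]=\{1,\ldots,n\}$, $\e(t)=\exp(2\pi i t)$ and $\log_2x=\log\log x$. The fractional part of $t$ is $\{t\}$, and its distance to the nearest integer is $\|t\|$. The elementary symmetric polynomial of degree $t$ is $\sigma_t$. The letter $c$ denotes a positive absolute constant that may change from line to line. Implied constants are absolute.

Let $C_{k,\ell}(x)$ count the Carmichael numbers $m\le x$ which have exactly $k$ prime factors and satisfy
$$
s_p(m)=1+\ell(p-1)\qquad\text{for all }p\mid m .
$$
The case $\ell=1$ is that of primary Carmichael numbers.

\subsection{Results}

\begin{theorem}\label{thm:main}
There is an absolute constant $A_0$ such that, for all sufficiently large $x$ and all integers $k,\ell$ with
$$
A_0(\log_2x)^2\le k\le(\log x)^{1/50},\qquad 1\le\ell\le k-3,
$$
we have
$$
C_{k,\ell}(x)\ge x^{1/k}\exp\bigl(-3(\log x)^{1/3}\bigr)=x^{(1-o(1))/k}.
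$$
\end{theorem}

Taking $k$ as small as allowed, and $\ell=1$ or $\ell=2$, we obtain the following.

\begin{cor}
Conjecture~\ref{conj:KS} is true. For large $x$ there are at least $x^{c/(\log_2x)^2}$ primary Carmichael numbers up to $x$.
\end{cor}

For $\ell\ge2$ no prime factor has $s_p(m)=p$, so the same bound holds for the exceptional Carmichael numbers of~\cite[Section~3]{KelP}. The choice $x=\exp(k^{50})$ gives a strengthening of the theorem of Larsen and Wright.

\begin{cor}
For every sufficiently large $k$ there is a primary Carmichael number $m\le\exp(k^{50})$ with exactly $k$ prime factors.
\end{cor}

\begin{Remark}
The method needs $k$ to grow with $x$. It gives neither a lower bound $x^c$ nor infinitely many examples for a fixed $k$.
\end{Remark}

\subsection{Underlying techniques}
As in~\cite{AGP}, which develops ideas of Erd\H os and Prachar, we use primes $1+gd$ with $d\mid L$ and look for products congruent to $1$ modulo $L$. A product of $k$ primes of similar size has about $k$ digits in each of $k$ bases, so one expects it to be primary with probability about $(k!)^{-k}$. To have enough products to choose from, we take $k$ much smaller than the number of prime factors of $L$. The zero-sum theorem used in~\cite{AGP} does not produce such short products, and we replace it by three steps.

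In Section~\ref{sec:char} we choose $g$ and the prime factors of $L$ at random, and take $d$ to contain most of these primes. We show that every nonprincipal character modulo $L$ then has cancellation on the integers $1+gd$. Equidistribution of divisors also plays a role in~\cite{Lar,LW}, where it serves to exclude concentration in cosets.

In Section~\ref{sec:primes} we pass from integers to primes. The number $1+gd$ does not depend on the prime factors of $L/d$. Resampling one of them, and using duality in the manner of Hal\'asz and Montgomery, shows that all Fourier coefficients of the set of primes are close to nonnegative real numbers.

In Section~\ref{sec:digits} we express the digits through polynomials in $g$. Korselt's condition depends on $g$ modulo $L$, whereas these polynomials depend on $g$ modulo $L^k$. The four-cycle inequality familiar from the theory of quasirandom graphs then separates the digits from the primality conditions.

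The external tools are the large sieve, Jacobi sums, the prime number theorem for progressions, the inequalities of Chernoff and Hoeffding, and the Schwartz--Zippel lemma.

\section{Proof of Theorem~\ref{thm:main}: character sums}\label{sec:char}

\subsection{Preliminary definitions}
Let $X$ be a large integer, and put
$$
\cL=\log X,\qquad y=\cL^{100000},\qquad \tau=10^{-6}.
$$
Let $k$ be an integer with
\begin{equation}\label{eq:krange}
K_0(\log y)^2\le k\le\cL^{1/40},
\end{equation}
and put $N=k^{10}$ and $b=k^3$. The absolute constant $K_0\ge1$ is chosen in Section~\ref{sec:blocks}, and no earlier constant depends on it. All estimates are for $X\to\infty$, uniformly in $k$.

Let $\cQ$ be the set of primes in $(y,2y]$, and let $n\in\{N,N+1\}$. A \emph{configuration} of size $n$ consists of an integer $g\in(X,2X]$ and primes $q_1,\ldots,q_n\in\cQ$. We choose these uniformly and independently, and write $\EE$ for the expectation. Put $L_C=\prod_{j\in C}q_j$ and $L=L_{[n]}$. Then
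\begin{equation}\label{eq:Lsize}
(3L)^k\le\exp(\cL^{1/3}).
\end{equation}

Let $\mu$ be the law of the random set $E\subseteq[n]$ that contains each index independently with probability $\tau$. Means with respect to $\mu$ are written $\av{\cdot}$. Define
$$
d_E=\prod_{l\notin E}q_l,\qquad p_E=1+gd_E,\qquad
\xi_j(E)=g\prod_{l\notin E,\ l\ne j}q_l\in\F_{q_j}.
$$
The integer $p_E$ need not be prime. Put $\rho_j(E)=1+\xi_j(E)$ if $j\in E$ and $\xi_j(E)\ne-1$, and $\rho_j(E)=1$ otherwise. Thus $\rho_j(E)\in\F_{q_j}^*$, and it is the residue of $p_E$ unless $q_j\mid p_E$.

For $B\subseteq[n]$, the \emph{datum} of $E$ on $B$ is
$$
\Xi_B(E)=\bigl(E\cap B,\ (\xi_j(E))_{j\in B}\bigr).
$$
We compare its law with the \emph{model} $\lambda_B$, in which each $j\in B$ lies in $E$ with probability $\tau$, each $\xi_j$ is uniform on $\F_{q_j}^*$, and all these choices are independent. For $j\in E$ the map $\xi_j\mapsto\rho_j$ permutes $\F_{q_j}^*$, so in the model $\rho_j$ is then uniform as well.

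A \emph{generalized character} is a tuple $\chi=(\chi_1,\ldots,\chi_n)$ in which $\chi_j$ is a character of $\F_{q_j}^*$ or the zero function. Its \emph{support} is the set of $j$ for which $\chi_j$ is not the principal character. We put
$$
\chi[E]=\prod_{j\in E}\chi_j(\rho_j(E)).
$$
If no component is zero we call $\chi$ a \emph{character}. In that case the product may be extended over all $j\in[n]$.

Let $c_0>0$ be a small absolute constant. A configuration is \emph{regular} if the $q_j$ are distinct, $\gcd(g,L)=1$, and
\begin{equation}\label{eq:reg}
\bigl|\av{F(\Xi_B(E))\,\chi[E]}-(1-\tau)^w\lambda_B(F)\bigr|
\le\exp\Bigl(-\frac{c_0\max\{w,k^5\}}{\log y}\Bigr)
\end{equation}
whenever $|B|\le b$, $|F|\le1$, and $\chi$ is a generalized character whose support has size $w$ and is disjoint from $B$. Here $\lambda_B(F)$ is the mean of $F$ in the model. Regularity depends on $g$ only through its class modulo $L$.

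\begin{prop}\label{prop:reg}
If $c_0$ is small enough, a configuration of size $N$ or $N+1$ is regular with probability at least $1-y^{-1/2}$.
\end{prop}

\subsection{Tools}
Put $K=10^9$, and call $C\subseteq[n]$ \emph{small} if $|C|\le n/(K\log y)$. A \emph{test pair} $(C,\psi)$ consists of a small set $C$ and a nonprincipal Dirichlet character $\psi$ modulo $L_C$. The number of test pairs is at most
$$
(1+2yn)^{n/(K\log y)}\le e^{2n/K}.
$$

\begin{lemma}\label{lem:bal}
With probability $1-O(y^{-2/3})$, the $q_j$ are distinct, $\gcd(g,L)=1$, and every test pair satisfies
\begin{equation}\label{eq:bal}
\sum_{l\notin C}\bigl(1-\re\psi(q_l)\bigr)\ge n/2 .
\end{equation}
\end{lemma}

\begin{proof}
The first two properties fail with probability $O(n^2/\#\cQ)$. Call a primitive nonprincipal character $\psi$ biased if $|\sum_{q\in\cQ}\psi(q)|>\#\cQ/10$. The multiplicative large sieve~\cite[Theorem~7.13]{IK}, applied to the $2s$-th power of this sum, gives
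$$
\sum_{\substack{\psi\text{ primitive}\\ \text{conductor}\,\le(2y)^s}}
\Bigl|\sum_{q\in\cQ}\psi(q)\Bigr|^{4s}\le2(2y)^{2s}(2s)!\,(\#\cQ)^{2s}.
$$
So at most $(O(s\log y))^{2s}$ biased characters have conductor at most $(2y)^s$. A given product of $s$ distinct primes of $\cQ$ divides $L$ with probability at most $(n/\#\cQ)^s$. Hence the probability that some biased character has a squarefree conductor dividing $L$ is at most
$$
\sum_{1\le s\le n}\bigl(O(n^3(\log y)^3/y)\bigr)^s\ll y^{-2/3}.
$$

Now fix a small $C$, distinct primes $(q_j)_{j\in C}$, and a nonprincipal $\psi$ modulo $L_C$ induced by an unbiased primitive character $\psi^*$. By Hoeffding's inequality, $\sum_{l\notin C}\re\psi^*(q_l)>n/5$ has probability at most $e^{-n/200}$. Summing over the test pairs completes the proof.
\end{proof}

In the next two subsections we fix distinct primes $q_j$ satisfying~\eqref{eq:bal}, and consider only $g$ coprime to $L$. We use the fact that the $\ell^1$ distance from a probability measure on a finite abelian group to the uniform measure is at most the sum of the moduli of its nontrivial Fourier coefficients.

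\subsection{Proof of Proposition~\ref{prop:reg}: small supports}
Suppose that $\chi$ has support $S$ of size $w\le k^5$. Then $C=B\cup S$ is small. Given $E\cap C$, the vector $(\xi_j(E))_{j\in C}$ is a fixed unit multiple of $\prod_{l\notin C\cup E}q_l$ modulo $L_C$. At a nonprincipal $\psi$, the law of this product has a Fourier coefficient of modulus
$$
\prod_{l\notin C}|\tau+(1-\tau)\psi(q_l)|\le\exp\bigl(-\tau(1-\tau)n/2\bigr),
$$
by~\eqref{eq:bal}. So the law of $\Xi_C(E)$ is within $e^{-cn}$ of $\lambda_C$ in $\ell^1$. In the model, each $j\in S$ contributes to $\chi[E]$ an independent factor with mean $1-\tau$. This proves~\eqref{eq:reg} for $w\le k^5$.

\subsection{Proof of Proposition~\ref{prop:reg}: large supports}
Fix disjoint sets $S$ and $B$ with $w=|S|>k^5$ and $|B|\le b$, and a datum $a$ on $B$. Let $\one_a(E)$ be the indicator of $\Xi_B(E)=a$. Each class modulo $L$ contains $g$ with probability at most $2/L$. At the cost of a factor $2$ in the failure probability, we may therefore take $g$ uniform in $(\Z/L\Z)^*$.

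Put $\kappa=1/200$, $R=\lceil K\log y\rceil$ and $\beta=\kappa/R$. Define $\alpha\in[\tau,2\tau]$ by
$$
\alpha/2+(1-\alpha)\beta=\tau .
$$
Let $A\subseteq[n]$ contain each index independently with probability $\alpha$. Given $A$, let $M_1,\ldots,M_R$ be independent subsets of $[n]\setminus A$, each containing every index independently with probability $\beta$. If $E_0$ is a uniform subset of $A$, then $M_t\cup E_0$ has law $\mu$. Writing $\Av$ for averages over auxiliary variables, put
$$
V_t(\chi)=\Av_{E_0\subseteq A}\one_a(M_t\cup E_0)\,\chi[M_t\cup E_0].
$$
Jensen's inequality gives
\begin{equation}\label{eq:jensen}
|\av{\one_a\chi}|^R\le\Av_{A,M_1,\ldots,M_R}\ \prod_{t=1}^R|V_t(\chi)| .
\end{equation}

\subsubsection*{Typical choices}
Let $C_t$ be the set of elements of $S$ that lie in $M_t$ and in no other $M_{t'}$. Let $D$ be the set of elements of $S$ that lie in $A$ or in at least two of the $M_t$. Call $t$ \emph{light} if $|S\cap M_t|\le10\beta n$; then $C_t$ is small. Put
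$$
Z(A)=\sum_{(C,\psi)}\ \prod_{l\in A\setminus C}\frac{|1+\psi(q_l)|}2,
$$
where the sum is over test pairs. Call $(A,M_1,\ldots,M_R)$ \emph{typical} if
\begin{equation}\label{eq:typ}
|D|\le\frac{\kappa w}{100},\qquad
\sum_{t\text{ light}}|C_t|\ge\frac{\kappa w}4,\qquad Z(A)\le e^{-n/K}.
\end{equation}
This condition does not involve $g$. We claim that it fails with probability at most $e^{-cw}$.

Independently for each $j\in S$, we have $j\in D$ with probability at most $\alpha+\kappa^2/2\le\kappa/200$, and $j\in\bigcup_tC_t$ with probability $(1-\alpha)\kappa(1-\beta)^{R-1}\ge0.99\kappa$. By Chernoff's inequality, $|D|\le\kappa w/100$ and $\sum_t|C_t|\ge\kappa w/2$ outside an event of probability $e^{-cw}$.

Next, let $Y_t=0$ if $t$ is light and $Y_t=|S\cap M_t|$ otherwise. Given $A$, the $Y_t$ are independent, and
$$
\Av e^{Y_t}\le1+e^{-10\beta n}\Av e^{2|S\cap M_t|}\le1+e^{-10\beta n+(e^2-1)\beta n}\le2 .
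$$
Thus $\sum_tY_t>\kappa w/4$ has probability at most $2^Re^{-\kappa w/4}$.

Finally, $|1+z|/2\le1-(1-\re z)/4$ for $|z|=1$. So~\eqref{eq:bal} gives $\Av Z(A)\le\exp(2n/K-\alpha n/8)$, and Markov's inequality proves the claim.

\subsubsection*{Averaging over $g$}
Fix a typical choice, and fix the components $\chi_j$ for $j\in D$. Fix also $g$ modulo $q_j$ for every $j\notin\bigcup_tC_t$. Then $V_t$ depends only on $(\chi_j)_{j\in C_t}$ and on the class $\gamma$ of $g$ modulo $L_{C_t}$. With $d=d_{M_t\cup E_0}$, it has the form
$$
V_t=\Av_{E_0}\ G(E_0)\prod_{j\in C_t}\chi_j(1+\gamma d),
$$
where $|G|\le1$, the function $G$ depends on neither of these variables, and $\chi_j(0)$ is read as $\chi_j(1)$.

Let $t$ be light. For each $\gamma$ choose components $\chi^\gamma_j$, $j\in C_t$, each a nonprincipal character or zero, that maximize $|V_t|$. We remove the absolute value by a unimodular factor depending on $\gamma$, and apply the Cauchy--Schwarz inequality in $E_0$. This gives
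$$
\Bigl(\Av_\gamma\max|V_t|\Bigr)^2\le
\Av_{\gamma,\gamma'}\Bigl|\Av_{E_0}\prod_{j\in C_t}
\chi_j^\gamma(1+\gamma d)\,\overline{\chi_j^{\gamma'}(1+\gamma'd)}\Bigr| .
$$
The law of $d$ is within $Z(A)\le y^{-|C_t|}$ of the uniform law on $(\Z/L_{C_t}\Z)^*$. For uniform $d$ the inner average factors over $j$. If $\gamma\not\equiv\gamma'\pmod{q_j}$, the bound for Jacobi sums shows that the factor at $j$ has modulus at most $(\sqrt{q_j}+3)/(q_j-1)$. The congruences $\gamma\equiv\gamma'\pmod{q_j}$ are independent events of probability $1/(q_j-1)$. Hence the right-hand side is at most $y^{-|C_t|}+(2/\sqrt y)^{|C_t|}$, and
$$
\Av_\gamma\max|V_t|\le2y^{-|C_t|/5}.
$$

The classes $\gamma$ belonging to different $t$ are independent. We use $|V_t|\le1$ when $t$ is not light, and sum over the at most $(2y)^{|D|}$ choices of $(\chi_j)_{j\in D}$. By~\eqref{eq:typ},
$$
\Av_g\ \max_{\chi}\prod_{t=1}^R|V_t(\chi)|
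\le(2y)^{\kappa w/100}\,2^R\,y^{-\kappa w/20}\le y^{-\kappa w/30}\le\cL^{-16w},
$$
where the maximum is over the generalized characters with support $S$.

By Markov's inequality, outside a set of $g$ of probability $(e\cL^{-16})^w$, the typical choices contribute at most $e^{-w}$ to~\eqref{eq:jensen} for all such $\chi$. There are at most $n^w(1+4yn)^b\le\cL^w$ triples $(S,B,a)$ with $|S|=w$. So, outside a set of probability at most $1/y$, we have $|\av{\one_a\chi}|^R\le2e^{-cw}$ for all triples with $w>k^5$ and all $\chi$ with support $S$. Summing over $a$ gives
$$
|\av{F(\Xi_B(E))\,\chi[E]}|\le(4y)^b(2e^{-cw})^{1/R}.
$$
Since $b(\log y)^2\le k^4=o(w)$ and $(1-\tau)^w\le e^{-\tau w}$, we obtain~\eqref{eq:reg}. This completes the proof of Proposition~\ref{prop:reg}. \qed

\subsection{Blocks}\label{sec:blocks}
From now on configurations have size $N$ unless stated otherwise. Put $r_1=\lfloor k/2\rfloor$ and $r_2=k-r_1$, and let $r\in\{r_1,r_2\}$. A \emph{block} of length $r$ is a tuple $(E_1,\ldots,E_r)$ such that
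\begin{equation}\label{eq:block}
\rho_j(E_1)\cdots\rho_j(E_r)=1
\end{equation}
for every $j\in[N]$. Let $\nu_r$ be the product measure $\mu^r$ conditioned on the set of blocks.

\begin{lemma}\label{lem:blocks}
If $K_0$ is large enough, every regular configuration has the following properties.
\begin{itemize}
\item[(i)] We have $\sum_\chi|\av{\chi}|^{k/5}\le2$, where the sum is over all characters.
\item[(ii)] The set of blocks has $\mu^r$-measure $(1+o(1))/\varphi(L)$.
\item[(iii)] If $|B|\le b$, the law of $(\Xi_B(E_i))_{i\le r}$ under $\nu_r$ is at most twice the measure obtained by conditioning $\lambda_B^r$ on~\eqref{eq:block} for all $j\in B$.
\end{itemize}
\end{lemma}

\begin{proof}
Every datum $a$ on $B$ satisfies
$$
\lambda_B(a)\ge(\tau/2y)^b\ge\exp\bigl(-c_0k^5/(2\log y)\bigr).
$$
So~\eqref{eq:reg} gives $\av{\one_a}=(1+O(e^{-k}))\lambda_B(a)$. It also gives
$$
|\av{\one_a\chi}|\le\lambda_B(a)\exp\bigl(-c_0w/(4\log y)\bigr)
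$$
if the support of $\chi$ has size $w\ge1$ and is disjoint from $B$. There are at most $(2yN)^w$ such characters. For $K_0\ge60/c_0$ we have
$$
\sum_{w\ge1}(2yN)^w\exp\Bigl(-\frac{c_0wk}{20\log y}\Bigr)=o(1).
$$
Taking $B=\emptyset$ proves (i).

By orthogonality, the $\mu^r$-probability that $\Xi_B(E_i)=a_i$ for all $i$ and that~\eqref{eq:block} holds for all $j\notin B$ equals
$$
\frac1{\varphi(L/L_B)}\sum_\chi\prod_{i=1}^r\av{\one_{a_i}\chi}
=\frac{1+o(1)}{\varphi(L/L_B)}\prod_{i=1}^r\lambda_B(a_i).
$$
Here $\chi$ runs over the characters with support disjoint from $B$, and the estimate is uniform in the $a_i$. This proves (ii) and (iii).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: blocks of primes}\label{sec:primes}

\subsection{Primes in two narrow ranges}
Put $\varepsilon=\cL^{-10}$. For an integer $0\le t\le\cL^{31/3}$, let $W_t$ be the family of sets $E$ with $t\varepsilon\le\log d_E<(t+1)\varepsilon$. By~\eqref{eq:Lsize}, every $E$ lies in some $W_t$. Let $f_t(E)=1$ if $E\in W_t$ and $p_E$ is prime, and $f_t(E)=0$ otherwise.

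\begin{lemma}\label{lem:windows}
With probability at least $1/(8\cL)$ there are $t_1,t_2$ such that
$$
5\le t_2-t_1\le\cL^8,\qquad \av{f_{t_1}}\ge\cL^{-12},\qquad \av{f_{t_2}}\ge\cL^{-12}.
$$
\end{lemma}

\begin{proof}
By Page's theorem and the prime number theorem for progressions~\cite[Chapters~14 and~20]{Dav}, there is an integer $d_0>1$, depending on $X$, such that
$$
\pi(T;d,1)=(1+o(1))\frac{\li T}{\varphi(d)}
$$
uniformly for $X\le T\le X^2$, $d\le\exp(\cL^{1/3})$ and $d_0\nmid d$. For such $d$, the number $1+gd$ is prime with probability at least $1/(2\cL)$. The event $d_0\mid L$ has probability at most $N/\#\cQ$. Hence $\EE\sum_t\av{f_t}\ge1/(3\cL)$. Since $\sum_t\av{f_t}\le1$, the inequality
\begin{equation}\label{eq:rich}
\sum_t\av{f_t}\ge\frac1{6\cL}
\end{equation}
holds with probability at least $1/(6\cL)$.

If $E\ne E'$, choose $j$ in their symmetric difference. Given the other primes, the condition $|\log d_E-\log d_{E'}|<\varepsilon$ confines $q_j$ to an interval of length $O(\varepsilon y)$. Therefore
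$$
\EE\sum_t\mu(W_t)^2\ll(1-\tau)^N+\varepsilon\log y,
$$
and $\max_t\mu(W_t)\le\cL^{-4}$ with probability $1-o(1/\cL)$.

Suppose that this bound and~\eqref{eq:rich} both hold. The indices with $\av{f_t}<\cL^{-12}$ contribute $o(1/\cL)$ to~\eqref{eq:rich}, so there are $\gg\cL^3$ other indices. The range of $t$ is covered by $O(\cL^{7/3})$ intervals of length $\cL^8$, and one of these contains at least six such indices.
\end{proof}

\subsection{Resampling one prime}

\begin{lemma}\label{lem:resample}
With probability $1-o(1/\cL)$ we have
\begin{equation}\label{eq:resample}
|\av{f_t(E)\,\one_{j\in E}\,\chi[E]}|\le\cL^{-30}
\end{equation}
for all $t$, all $j$, and all generalized characters $\chi$ whose component $\chi_j$ is a nonprincipal character.
\end{lemma}

\begin{proof}
Fix $t$ and $j$, and let $Y$ be the maximum of the left-hand side over $\chi$. Fix $g$ and all $q_l$ with $l\ne j$. The function $f_t(E)\one_{j\in E}$ does not depend on $q_j$. For each value $q$ of $q_j$ choose a maximizing $\chi^q$. As before, the Cauchy--Schwarz inequality gives
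$$
\Bigl(\Av_{q\in\cQ}Y\Bigr)^2\le\Av_{q,q'\in\cQ}
\bigl|\av{\one_{j\in E}\,\chi^q[E]\,\overline{\chi^{q'}[E]}}\bigr| .
$$

Consider the configuration of size $N+1$ with $q_j=q$ and $q_{N+1}=q'$, and put $B=\{j,N+1\}$. Replacing $E$ by $E\cup\{N+1\}$ leaves $d_E$ unchanged. So the inner mean equals $\tau^{-1}\av{F(\Xi_B(E))\,\chi[E]}$ in the larger configuration. Here $\chi_l=\chi^q_l\overline{\chi^{q'}_l}$ for $l\notin B$, the components on $B$ are principal, and
$$
F=\one_{B\subseteq E}\ \chi_j^q(\rho_j)\,\overline{\chi_j^{q'}(\rho_{N+1})}.
$$
We have $\lambda_B(F)=0$. If the larger configuration is regular, the inner mean therefore has modulus at most $1/y$, by~\eqref{eq:reg}. Proposition~\ref{prop:reg} now yields $(\EE Y)^2\le y^{-1}+y^{-1/2}$. The lemma follows from Markov's inequality, summed over the at most $\cL^{11}$ pairs $(t,j)$.
\end{proof}

\subsection{Counting blocks of primes}

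\begin{prop}\label{prop:primeblocks}
Suppose that the configuration is regular and satisfies the conclusion of Lemma~\ref{lem:resample}. If $\av{f_t}\ge\cL^{-12}$ and $r\in\{r_1,r_2\}$, then
$$
\nu_r\bigl(f_t(E_1)=\cdots=f_t(E_r)=1\bigr)\ge\cL^{-13r}.
$$
\end{prop}

\begin{proof}
For a character $\chi$ write $\widehat f(\chi)=\av{f_t\chi}$. By orthogonality and Lemma~\ref{lem:blocks}(ii), the probability in question is $(1+o(1))\sum_\chi\widehat f(\chi)^r$.

Let $S$ be the support of $\chi$. For $j\in S$, let $\chi^{(j)}$ be obtained from $\chi$ by replacing $\chi_l$ with zero for all $l\in S$ with $l<j$. Splitting according to the least element of $E\cap S$, we find
$$
\chi[E]=\one_{E\cap S=\emptyset}+\sum_{j\in S}\one_{j\in E}\,\chi^{(j)}[E].
$$
By~\eqref{eq:resample}, $\widehat f(\chi)$ is within $N\cL^{-30}\le\cL^{-29}$ of a nonnegative real number. If $|\widehat f(\chi)|\ge\cL^{-28}$, its argument is thus $O(1/\cL)$, and $\re\widehat f(\chi)^r\ge0$. The principal character contributes at least $\cL^{-12r}$.

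For the remaining characters put $s=\lfloor r/4\rfloor$, so that $2s\ge k/5$. By orthogonality, $\sum_\chi|\widehat f(\chi)|^{2s}$ is a weighted count of pairs of $s$-tuples with equal products. It can only increase when $f_t$ is replaced by $1$, so it is at most $2$ by Lemma~\ref{lem:blocks}(i). The characters with $|\widehat f(\chi)|<\cL^{-28}$ therefore contribute at most $2\cL^{-28(r-2s)}\le2\cL^{-14r}$ in absolute value. The result follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: the digits}\label{sec:digits}

\subsection{A sufficient condition}
Let $u=(E_1,\ldots,E_{r_1})$ and $v=(E_{r_1+1},\ldots,E_k)$ be blocks. Write
$$
d_i=d_{E_i},\qquad x_i=gd_i,\qquad p_i=1+x_i,\qquad m=p_1\cdots p_k,
$$
and let $\sigma_t^{(i)}=\sigma_t((x_l)_{l\ne i})$. For $i\in[k]$ and $s\in[k-3]$ define
\begin{equation}\label{eq:theta}
\theta_{i,s}=\sum_{z=s}^{k-1}(-1)^{z-s}\binom{z-1}{s-1}x_i^{-z}\sum_{t=z}^{k-1}\sigma_t^{(i)} .
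\end{equation}
This is a polynomial in $g$ with coefficients in $L^{-k}\Z$. We have
$$
\frac m{p_i^{s+1}}=\sum_{t=0}^{k-1}\sigma_t^{(i)}\sum_{z\ge s}(-1)^{z-s}\binom{z-1}{s-1}x_i^{-z}.
$$
Since $\sigma_t^{(i)}\le2^k(Lx_i)^t$, the terms with $z>t$ contribute $O(k4^kL^k/X)$. By~\eqref{eq:Lsize},
\begin{equation}\label{eq:approx}
m/p_i^{s+1}=\theta_{i,s}+O(X^{-1/2}).
\end{equation}

Fix $1\le\ell\le k-3$, and put
$$
\delta=\frac{\varepsilon}{10k},\qquad \vartheta=\frac{\ell-1}{k-3}+2\delta .
$$

\begin{lemma}\label{lem:criterion}
Suppose that the configuration is regular and $5\le t_2-t_1\le\cL^8$. Suppose that $f_{t_1}=1$ on every entry of $u$, that $f_{t_2}=1$ on every entry of $v$, and that
\begin{equation}\label{eq:box}
\|\theta_{i,s}-\vartheta\|<\delta\qquad(i\in[k],\ s\in[k-3]).
\end{equation}
Then $m$ is a Carmichael number with $k$ prime factors, and $s_p(m)=1+\ell(p-1)$ for all $p\mid m$.
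\end{lemma}

\begin{proof}
Let $p=p_i$. By~\eqref{eq:approx} and~\eqref{eq:box},
\begin{equation}\label{eq:frac}
\frac\delta2<\Bigl\{\frac m{p^{s+1}}\Bigr\}-\frac{\ell-1}{k-3}<4\delta\qquad(1\le s\le k-3).
\end{equation}
The case $s=1$ shows that $p^2\nmid m$, so the primes $p_i$ are distinct. They exceed $2y$, so~\eqref{eq:block} gives $m\equiv1\pmod L$. Also $m\equiv1\pmod g$ and $\gcd(g,L)=1$. Hence $p-1\mid gL\mid m-1$, and $m$ is a Carmichael number.

We have $|\log(d_l/d_i)|\le\varepsilon$ if $i$ and $l$ belong to the same block, and $4\varepsilon\le\log(d_l/d_i)\le2\cL^{-2}$ if $i\le r_1<l$. Since
$$
m/p_i^k=(1+O(k/X))\prod_{l=1}^k(d_l/d_i),
$$
it follows that $1\le m/p_i^k\le3/2$ for $i\le r_1$, and $m/p_i^k\le1-\varepsilon$ for $i>r_1$. In both cases $m<2p^k$ and $\{m/p^k\}\le1-\varepsilon$.

The base $p$ digits of $m$ are $a_s=\lfloor p\{m/p^{s+1}\}\rfloor$ for $0\le s\le k$. They satisfy
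$$
a_0=0,\qquad a_{k-2}\le p-1,\qquad a_{k-1}\le(1-\varepsilon)p,\qquad a_k\le1 .
$$
By~\eqref{eq:frac}, the sum $a_1+\cdots+a_{k-3}$ lies strictly between $(\ell-1)p+1$ and $(\ell-1+\varepsilon/2)p$. Therefore
$$
1+(\ell-1)(p-1)<s_p(m)<(\ell+1-\varepsilon/2)p<1+(\ell+1)(p-1).
$$
As $s_p(m)\equiv m\equiv1\pmod{p-1}$, the value of $s_p(m)$ is as claimed.
\end{proof}

\subsection{A nonvanishing lemma}
Define the symmetric polynomials
$$
P_z=\sum_{t>z}(t-z)\sigma_t .
$$

\begin{lemma}\label{lem:alg}
Let $T=T_1\cup T_2$ be a disjoint union with $|T_1|,|T_2|\ge3$, and let $2\le\eta<|T|$. Over any field, regard $P_\eta((\rho_l-1)_{l\in T})$ as a Laurent polynomial modulo the relations
$$
\prod_{l\in T_1}\rho_l=\prod_{l\in T_2}\rho_l=1 .
$$
Then it contains, with nonzero coefficient, a monomial that is nontrivial in the variables indexed by $T_2$.
\end{lemma}

\begin{proof}
Write $n=|T|$ and $\rho_\Gamma=\prod_{l\in\Gamma}\rho_l$. At the point $(\rho_l-1)_{l\in T}$ we have $\sum_t\sigma_t=\rho_T$ and $\sum_tt\sigma_t=n\rho_T-\sum_l\rho_{T\setminus\{l\}}$. Hence
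$$
P_\eta=(n-\eta)\rho_T-\sum_{l\in T}\rho_{T\setminus\{l\}}+\sum_{t<\eta}(\eta-t)\sigma_t .
$$
Thus only monomials $\rho_\Gamma$ with $|\Gamma|\le\eta-1$ or $|\Gamma|\ge n-1$ occur, and those with $|\Gamma|=\eta-1$ have coefficient $1$. The relations identify $\rho_\Gamma$ with $\rho_{\Gamma'}$ exactly when $\one_\Gamma-\one_{\Gamma'}$ is constant on $T_1$ and on $T_2$.

If $\eta\ge3$, choose $\Gamma$ of size $\eta-1$ meeting each of $T_1,T_2$ in a nonempty proper subset. Then $\rho_\Gamma$ is identified with no other $\rho_{\Gamma'}$. If $\eta=2$, let $\Gamma$ consist of one element of $T_2$. The only other set to consider is $\Gamma\cup T_1$. Its size lies between $2$ and $n-2$, so its monomial does not occur.
\end{proof}

\subsection{The exponential sum}
For an integer array $h=(h_{i,s})_{i\in[k],\,s\in[k-3]}$ put $\Phi_h(u,v)=\sum_{i,s}h_{i,s}\theta_{i,s}$, and
$$
\Delta=\Phi_h(u,v)-\Phi_h(u',v)-\Phi_h(u,v')+\Phi_h(u',v'),\qquad
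S_h(g)=\Av_{u,u',v,v'}\e(\Delta).
$$
Here the four blocks are independent, $u,u'$ have law $\nu_{r_1}$, and $v,v'$ have law $\nu_{r_2}$. Two applications of the Cauchy--Schwarz inequality show that
\begin{equation}\label{eq:fourcycle}
\Bigl|\Av_{u,v}F_1(u)F_2(v)\,\e(\Phi_h(u,v))\Bigr|^4\le S_h(g)
\end{equation}
whenever $|F_1|,|F_2|\le1$. In particular $S_h(g)\ge0$. The measures $\nu_r$ depend only on $g$ modulo $L$, and $S_h(g)$ depends only on $g$ modulo $L^k$.

\begin{prop}\label{prop:expsum}
Fix $q_1,\ldots,q_N$ and a class $\gamma$ modulo $L$ for which the configuration is regular. Let $h\ne0$ and $\max|h_{i,s}|\le\cL^{22}$. Then the average of $S_h(g)$ over the classes $g$ modulo $L^k$ with $g\equiv\gamma\pmod L$ is at most $16\cdot2^{-b}$.
\end{prop}

\begin{proof}
Put $h_{i,s}=0$ for $s>k-3$, and
$$
H_i(z)=\sum_{s=1}^z(-1)^{z-s}\binom{z-1}{s-1}h_{i,s}\qquad(1\le z\le k-1).
$$
By~\eqref{eq:theta},
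\begin{equation}\label{eq:Phi}
\Phi_h(u,v)=\sum_{i,z}H_i(z)\,x_i^{-z}\sum_{t\ge z}\sigma_t^{(i)} .
\end{equation}
The number $H_i(z)$ is the forward difference of order $z-1$ of $s\mapsto h_{i,s}$ at $s=1$. If it vanishes for $2\le z\le k-2$, then $h_{i,1}=\cdots=h_{i,k-2}=0$. So there are $i_0$ and $2\le z_0\le k-2$ with $H_{i_0}(z_0)\ne0$.

Since $|H_i(z)|\le3^k$, at most $k^3$ primes of $\cQ$ divide some nonzero $H_i(z)$. Choose $B\subseteq[N]$ of size $b$ such that no $q_j$ with $j\in B$ is among them. We shall show that the data of the four blocks at a single $j\in B$ usually force the sum of $\e(\Delta)$ over $g$ to vanish.

\smallskip
\emph{Step 1: the leading term at one prime.}
Fix four blocks and $j\in B$, and write $q=q_j$. Index the entries of $u,u',v,v'$ by disjoint sets $I,I',J,J'$. Corresponding indices of $I$ and $I'$, or of $J$ and $J'$, carry the same numbers $H_i(z)$. Let $U$ run over the four unions $I\cup J$, $I'\cup J$, $I\cup J'$, $I'\cup J'$.

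Write $\Delta=\sum_{e\ge0}\Delta_eg^e$, with $\Delta_e\in L^{-k}\Z$. By~\eqref{eq:Phi},
\begin{equation}\label{eq:deriv}
\Delta^*:=\sum_{e\ge1}e\Delta_eg^e
=\sum_U\pm\sum_{i\in U}\ \sum_{z=1}^{k-2}H_i(z)\,x_i^{-z}P_z\bigl((x_l)_{l\in U\setminus\{i\}}\bigr).
\end{equation}

Let $T$ be the set of indices $i$ with $j\in E_i$, and put $n_U=|T\cap U|$ and $\xi_i=\xi_j(E_i)$. Then $x_i\equiv\xi_i\pmod q$ for $i\in T$, while $x_i/q\equiv\xi_i\pmod q$ for $i\notin T$. Assume that
\begin{equation}\label{eq:goodT}
i_0\notin T,\quad\text{and $T$ meets each of $I,I',J,J'$ in at least three elements},
\end{equation}
where $i_0$ is viewed as an element of $I\cup J$.

The coefficients $\Delta_e$ with $e\ge1$ come from monomials $x_i^{-z}\prod_{l\in\Gamma}x_l$ with $\Gamma\subseteq U\setminus\{i\}$ and $|\Gamma|>z$. Such a monomial is $q$-integral if $i\in T$. If $i\notin T$, its $q$-adic valuation is
$$
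-z+|\Gamma\setminus T|\ge-\min\{z,n_U-1\}.
$$
When $z<n_U$, equality holds exactly for $\Gamma\subseteq T$. When $z\ge n_U$, it holds exactly for $\Gamma\supseteq T\cap U$ with $|\Gamma|=z+1$.

Let $\eta$ be the maximum of $\min\{z,n_U-1\}$ over the triples $(U,i,z)$ with $i\in U\setminus T$, $z\le k-2$ and $H_i(z)\ne0$. By~\eqref{eq:goodT} we have $\eta\ge2$. Then $q^\eta\Delta_e$ is $q$-integral for all $e\ge1$. Modulo $q$, the number $q^\eta\Delta^*$ is congruent to
\begin{equation}\label{eq:G}
G=\sum_{(U,i,z)}\pm H_i(z)\,\xi_i^{-z}\,
P_\eta\bigl((\xi_l)_{l\in T\cap U}\bigr)\,
\sigma_{z-\eta}\bigl((\xi_l)_{l\in U\setminus(T\cup\{i\})}\bigr),
\end{equation}
where the sum is over the triples attaining the maximum. Call $j$ \emph{useful} if~\eqref{eq:goodT} holds and $G\ne0$ in $\F_q$. This depends only on the data of the entries at $j$.

\smallskip
\emph{Step 2: a useful index forces cancellation.}
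Suppose that $j$ is useful, and put $Q=q^{\eta-1}(L/q)^k$. Since $L\mid Q$, the map $g\mapsto g(1+aQ)$ permutes the classes modulo $L^k$ above $\gamma$, for each $a\in\Z$. Since $2(\eta-1)\ge\eta$, we have $Q^2\Delta_e\in\Z$ for $e\ge1$. So this map changes $\Delta$ by $aQ\Delta^*$ modulo $1$. The rational number $Q\Delta^*$ has denominator exactly $q$. Averaging over $0\le a<q$ shows that the sum of $\e(\Delta)$ over $g$ is zero.

\smallskip
\emph{Step 3: useful indices are frequent.}
It remains to bound the probability that no $j\in B$ is useful. By Lemma~\ref{lem:blocks}(iii), at the cost of a factor $16$ we may use the model conditioned on~\eqref{eq:block} in each of the four blocks. The data at different $j$ are then independent. So it suffices to show that a given $j$ is useful with probability at least $1/2$.

In each block, the conditioning changes the law of $T$ only by multiplying the relative weight of the empty set by $q-1$. Since $q(1-\tau)^{r_1}=o(1)$, condition~\eqref{eq:goodT} holds with probability $1-\tau-o(1)$. Fix such a $T$. The $\xi_i$ with $i\notin T$ are uniform and independent. Independently of them, the $\rho_i=\rho_j(E_i)$ with $i\in T$ are uniform subject to having product $1$ in each block. With probability $1-O(k/q)$ none of these $\rho_i$ equals $1$, and then $\xi_i=\rho_i-1$ for all $i\in T$.

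Substitute $\xi_i=\rho_i-1$ for $i\in T$ in~\eqref{eq:G}, and eliminate one $\rho_i$ from each block. This turns $G$ into a Laurent polynomial in at most $2k$ independent uniform variables on $\F_q^*$, with all exponents in $[-k,1]$. We claim that it is not the zero polynomial.

Take a triple occurring in~\eqref{eq:G}. By symmetry we may suppose that it is $(I\cup J,i,z)$ with $i\in I$. We have $H_i(z)\ne0$ in $\F_q$ by the choice of $B$. The factor $\sigma_{z-\eta}$ is a nonzero polynomial, since either $z=\eta$, or $z-\eta=z+1-n_U\le k-1-n_U$. By Lemma~\ref{lem:alg}, this triple contributes to the coefficient of $\xi_i^{-z}$ a monomial that involves the variables $\rho_l$, $l\in T\cap J$. The only other triple that can contribute to this coefficient is $(I\cup J',i,z)$, and it does not involve those variables. This proves the claim.

After clearing denominators, the Schwartz--Zippel lemma shows that $G$ vanishes with probability $O(k^2/q)$. Hence $j$ is useful with probability $1-\tau-o(1)\ge1/2$.
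\end{proof}

\subsection{Concluding the proof}
Put $M=\lceil\cL^{21}\rceil$. We detect~\eqref{eq:box} with the trigonometric polynomial
$$
\Psi(\theta)=\Bigl(\sin^2(\pi\delta)-\sum_{i,s}\sin^2\pi(\theta_{i,s}-\vartheta)\Bigr)
\prod_{i,s}\cos^{2M}\pi(\theta_{i,s}-\vartheta)
$$
in $k(k-3)$ variables. If $\Psi(\theta)>0$, then~\eqref{eq:box} holds. The frequencies of $\Psi$ satisfy $|h_{i,s}|\le M+1$, and $\sum_h|\widehat\Psi(h)|\le k^2$. Moreover,
$$
\int_0^1\cos^{2M}(\pi t)\,dt=4^{-M}\binom{2M}M\ge\frac1{2M+1},
$$
and inserting a factor $\sin^2(\pi t)$ divides this integral by $2M+2$. Hence
$$
\widehat\Psi(0)\ge(2M+1)^{-k^2}\Bigl(4\delta^2-\frac{k^2}{2M}\Bigr)\ge\cL^{-22k^2}.
$$

Define
$$
\mathcal E=\sum_{h\ne0}|\widehat\Psi(h)|\,S_h(g)^{1/4}
$$
for regular configurations, and $\mathcal E=0$ for the others. Since $L^k\le X$, each class modulo $L^k$ contains $g$ with probability at most $2L^{-k}$. Proposition~\ref{prop:expsum} and H\"older's inequality therefore give $\EE\,\mathcal E\ll k^22^{-b/4}$. So $\mathcal E\le2^{-b/5}$ with probability $1-o(1/\cL)$.

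Combining this with Proposition~\ref{prop:reg} and Lemmas~\ref{lem:windows} and~\ref{lem:resample}, we see that with probability at least $1/(10\cL)$ the configuration is regular, satisfies the conclusions of both lemmas, and has $\mathcal E\le2^{-b/5}$. Consider such a configuration. Let $F_1(u)$ be the product of $f_{t_1}$ over the entries of $u$, and let $F_2(v)$ be the product of $f_{t_2}$ over the entries of $v$. By Proposition~\ref{prop:primeblocks} and~\eqref{eq:fourcycle},
$$
\Av_{u,v}F_1(u)F_2(v)\Psi(\theta)\ge\cL^{-22k^2-13k}-2^{-k^3/5}>0,
$$
because $\log\cL\le\sqrt k$. Some pair $(u,v)$ thus satisfies the hypotheses of Lemma~\ref{lem:criterion}.

We may now fix $q_1,\ldots,q_N$ so that at least $X/(10\cL)$ values of $g$ give a Carmichael number $m$ with $k$ prime factors and the required digit sums. A given $m$ arises from at most $2^N$ values of $g$, since its least prime factor is $1+gd$ for some $d\mid L$. As $N\le\cL^{1/4}$, we obtain at least $X\exp(-\cL^{1/3})$ distinct numbers $m$. By~\eqref{eq:Lsize} they all satisfy
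$$
m\le(3XL)^k\le X^k\exp(\cL^{1/3}).
$$

Finally, let $x$ and $k$ be as in Theorem~\ref{thm:main}, with $A_0=10^{10}K_0$, and take
$$
X=\bigl\lfloor x^{1/k}\exp\bigl(-(\log x)^{1/3}\bigr)\bigr\rfloor .
$$
Then $\frac12(\log x)^{49/50}\le\cL\le\log x$, so~\eqref{eq:krange} holds for large $x$. All the numbers constructed above are at most $x$, and
$$
C_{k,\ell}(x)\ge X\exp(-\cL^{1/3})\ge x^{1/k}\exp\bigl(-3(\log x)^{1/3}\bigr).
$$
This completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
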